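\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NR}{N_{\mathbb{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arctanh}{arctanh}

\title[Uniform asymptotics for the number of real eigenvalues]{Uniform asymptotics for the number of real eigenvalues of a product of truncated orthogonal random matrices}
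\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\NR$ count the real eigenvalues of a product of $m$ independent $N\times N$ corners of Haar orthogonal matrices of sizes $N+L_1,\dots,N+L_m$. We determine $\log\E(e^{s\NR})$, and hence the mean and every other cumulant of $\NR$, up to an error that is bounded independently of $N$, $m$ and $L_1,\dots,L_m$. Real Ginibre factors are included. When $m$ is fixed and all $L_i$ equal $L$, we also identify the constant term of the mean:
\[
\E(\NR)=\frac{2}{B(\frac{mL}{2},\frac12)}\arctanh\sqrt{\frac{N}{N+L}}+\beta_m+o(1),\qquad \min(N,L)\to\infty .
\]
Both statements strengthen a theorem of Little, Mezzadri and Simm. Using total positivity, we further show that $\lfloor\NR/2\rfloor$ is distributed as a sum of independent Bernoulli variables, which answers a question of Forrester. This gives a local central limit theorem for all $m\le(8-\epsilon)N\log N$, where the constant $8$ is sharp, and large deviation probabilities up to bounded factors.
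\end{abstract}

\maketitle

\section{Introduction and main results}

Edelman, Kostlan and Shub \cite{EKS} proved that an $N\times N$ matrix of independent standard real Gaussians, a \emph{real Ginibre matrix}, has $\sqrt{2N/\pi}+\frac12+o(1)$ real eigenvalues on average. Multiplying such matrices creates more of them. For fixed $N$, the whole spectrum becomes real as the number $m$ of factors grows \cite{F14}. For fixed $m$, the Pfaffian structure found in \cite{IK,FI} led to the leading term $\sqrt{2mN/\pi}$ of the mean \cite{S17}, and later to a central limit theorem \cite{FS}. Between these extremes, Akemann and Byun \cite{AB} found the mean and variance to leading order when $m$ is proportional to $N$.

Corners of Haar orthogonal matrices carry a further parameter, the number $L$ of deleted rows and columns. A single corner was studied by Khoruzhenko, Sommers and \.Zyczkowski \cite{KSZ}, and exact formulae for products were derived by Forrester, Ipsen and Kumar \cite{FIK}. Write $\NR$ for the number of real eigenvalues of the product and put $\alpha=N/(N+L)$. The main theorem of Little, Mezzadri and Simm \cite{LMS} states that if $m$ is fixed and $L/N$ has a positive finite limit, then
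\begin{equation}
\E(\NR)=\sqrt{\frac{2mL}{\pi}}\arctanh\sqrt\alpha+O(1).\label{lms}
\end{equation}
The same paper gives the Ginibre analogue of \eqref{lms}. By a different method it also shows that $\E(\NR)\sim\log N/B(\frac{mL}2,\frac12)$ when $m$ and $L$ are both fixed, where $B$ is the beta function.

Finer information on the law of $\NR$ has been obtained for one factor. In that case the generating function is a determinant built from a symmetric matrix \cite{KPTTZ,GP}. Its zeros are therefore real, and local limit theorems follow \cite{BF,F23}. Its logarithm is known to leading order for $m=L=1$ in a range of the argument \cite{GP}. For one Ginibre matrix, Byun, Jalowy, Lee and Schehr \cite{BJLS} found the leading order of $\log\PP(\NR=k)$ for $k$ of order $\sqrt N$. For $m\ge2$ the symmetry is lost. Forrester \cite[Section 4]{F23} observed numerically, for both kinds of product, that the zeros nevertheless appear to be real. He left the explanation, and with it the local limit theorem, as an open problem.

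Our main result describes the generating function, with a bounded error, in all of these regimes at once. Let $X=\tilde O_1\cdots\tilde O_m$ have independent factors, where $\tilde O_i$ is the upper-left $N\times N$ corner of a Haar orthogonal matrix of size $N+L_i$, with $L_i\ge1$. We allow $L_i=\infty$, by which we mean that $\tilde O_i$ is a real Ginibre matrix. The dimension $N$ may be even or odd. Put $\ell_i=L_i/2$ and $\lambda=\ell_1+\dots+\ell_m$, and define
\begin{equation}
\sigma(a)=\Big(\sum_{i=1}^m\Big(\frac1a-\frac1{a+\ell_i}\Big)\Big)^{1/2},\qquad
g(x)=\frac{\cosh\big(x/(2\sqrt\lambda)\big)^{-2\lambda}}{2\sqrt\lambda\,B(\lambda,\frac12)} .\label{sigmag}
\end{equation}
The function $g$ is a probability density. For $\lambda=\infty$ it is read as its limit $e^{-x^2/4}/(2\sqrt\pi)$. For $h>0$ and $k\in\mathbb Z$ let
\[
t_k(h)=\int_{(k-\frac12)h}^{(k+\frac12)h}g(x)\,dx,\qquad \phi_h(\theta)=\sum_{k\in\mathbb Z}t_k(h)e^{ik\theta}.
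\]
We shall see that $0\le\phi_h\le1$. Hence the function
\begin{equation}
\Xi(s)=\int_0^{N/2}da\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\log\big(1+(e^{2s}-1)\phi_{\sigma(a)}(\theta)\big)\label{Xi}
\end{equation}
is analytic in the strip $|\operatorname{Im}s|<\pi/2$.

\begin{theorem}\label{th:main}
The function $\E(e^{s\NR})$ has no zeros in the strip $|\operatorname{Im}s|<\pi/2$. For each compact subset $\mathcal K$ of the strip there is a constant $C_{\mathcal K}$ such that, for all $N$, $m$ and $L_1,\dots,L_m$,
\begin{equation}
\big|\log\E(e^{s\NR})-\Xi(s)\big|\le C_{\mathcal K},\qquad s\in\mathcal K,\label{main}
\end{equation}
where the logarithm vanishes at $s=0$. The $p$-th cumulant of $\NR$ therefore differs from $\Xi^{(p)}(0)$ by at most a constant depending only on $p$. In particular, there is an absolute constant $C$ such that
\begin{equation}
\Big|\E(\NR)-2\int_0^{N/2}t_0(\sigma(a))\,da\Big|\le C.\label{mean}
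\end{equation}
\end{theorem}

For a product of Ginibre matrices, \eqref{mean} reads
\begin{equation}
\E(\NR)=\int_0^N\erf\sqrt{\frac{m}{8x}}\,dx+O(1),\label{gin}
\end{equation}
uniformly in $m$ and $N$. This was obtained in \cite{AB} with error $o(N)$, for even $N$ and fixed $m/N$. The Gaussian weights $t_k$ also appear in the variance formula of that paper, whose error is likewise reduced from $o(N)$ to $O(1)$. For equal truncations our result takes the following form.

\begin{theorem}\label{th:equal}
Let $L_1=\dots=L_m=L<\infty$, so that $\lambda=mL/2$, and let $\alpha=N/(N+L)$.

\textup{(i)} Uniformly in $N$, $m$, $L$ and $s\in\mathcal K$,
\begin{align}
\log\E(e^{s\NR})&=\frac{\arctanh\sqrt\alpha}{\pi}\int_\R\log\Big(1+(e^{2s}-1)\frac{|\Gamma(\lambda+it)|^2}{\Gamma(\lambda)^2}\Big)dt+O(m),\label{eqmgf}\\
\E(\NR)&=\frac{2\arctanh\sqrt\alpha}{B(\lambda,\frac12)}+O(m),\label{eqmean}\\
\Var(\NR)&=\frac{4\arctanh\sqrt\alpha}{B(\lambda,\frac12)}\Big(1-\frac{B(2\lambda,\frac12)}{B(\lambda,\frac12)}\Big)+O(m).\label{eqvar}
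\end{align}

\textup{(ii)} Let $\Pi_0=0$, and let $\Pi_1,\Pi_2,\dots$ be independent, with $\Pi_j$ a product of $m$ independent $\chi^2_j$ variables. If $m$ is fixed and $N,L\to\infty$ at arbitrary rates, the remainder in \eqref{eqmean} converges to
\begin{equation}
\beta_m=\sum_{j=0}^\infty\Big(2\,\PP(\Pi_j<\Pi_{j+1})-1-\sqrt{\frac{2m}\pi}\big(\sqrt{j+1}-\sqrt j\big)\Big).\label{beta}
\end{equation}
The series converges absolutely. Moreover $\beta_1=\frac12$ and $\beta_m=-\frac m4+O(1)$.
\end{theorem}

Since $2/B(\lambda,\frac12)=\sqrt{2mL/\pi}+O(\lambda^{-1/2})$, the remainder in \eqref{lms} equals $\beta_m+o(1)$, whatever the limit of $L/N$. For fixed $L$ we have $2\arctanh\sqrt\alpha=\log N+O(1)$. Thus \eqref{eqmean} also contains the logarithmic law of \cite{LMS}, now with a bounded error, and it covers every intermediate growth rate of $L$. The size of $\beta_m$ shows that the error $O(m)$ in \eqref{eqmean} is optimal.

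The next result answers Forrester's question. It is also needed in the proof of Theorem \ref{th:main}.

\begin{theorem}\label{th:bern}
For all $N$, $m$ and $L_1,\dots,L_m$, the variable $\lfloor\NR/2\rfloor$ has the law of a sum of $\lfloor N/2\rfloor$ independent Bernoulli variables.
\end{theorem}

\begin{corollary}\label{cor:fluct}
Write $V=\Var(\NR)$, and let $k$ denote an integer with the parity of $N$.

\textup{(i)} There is an absolute constant $C$ such that, whenever $V>0$,
\[
\sup_k\Big|\sqrt V\,\PP(\NR=k)-\sqrt{2/\pi}\;e^{-(k-\E\NR)^2/(2V)}\Big|\le\frac{C}{\sqrt V}.
\]
The Kolmogorov distance from $(\NR-\E\NR)/\sqrt V$ to the standard normal law obeys the same bound.

\textup{(ii)} Fix $\epsilon\in(0,8)$ and let $N\to\infty$. If $m\le(8-\epsilon)N\log N$, then $V\to\infty$ for any choice of the $L_i$. If $m\ge(8+\epsilon)N\log N$ and all factors are Ginibre, then $\PP(\NR=N)\to1$.

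\textup{(iii)} For each $s_0>0$ there is a constant $C$ with the following property. If $s\in[-s_0,s_0]$, $\Xi'(s)=k$ and $\Xi''(s)\ge C$, then
\[
\frac1C\,\frac{e^{\Xi(s)-sk}}{\sqrt{\Xi''(s)}}\le\PP(\NR=k)\le C\,\frac{e^{\Xi(s)-sk}}{\sqrt{\Xi''(s)}}.
\]
\end{corollary}

For fixed $m$ and $L$ proportional to $N$, the central limit theorem was conjectured in \cite{FIK}, and a route to it was indicated in \cite{FS}. Part (iii) refines the logarithmic asymptotics of \cite{BJLS} already for one Ginibre matrix. Our constants are not explicit, and we do not treat $s\to\pm\infty$. In particular we do not obtain asymptotics for the probability that no eigenvalue is real.

Section \ref{sec:strat} rewrites the determinant of \cite{FIK} in probabilistic terms and derives Theorem \ref{th:main} from three propositions and two lemmas. The lemmas are proved in Section \ref{sec:lemmas}, and Theorem \ref{th:equal} in Section \ref{sec:equal}. Section \ref{sec:tp} contains the total positivity argument and its consequences. Section \ref{sec:asy} proves the two analytic propositions. The appendices treat Ginibre factors and collect elementary bounds.

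\section{Strategy of the proof and the main estimate}\label{sec:strat}

We work with finite $L_i$. The case of Ginibre factors follows by the limiting argument of Appendix \ref{app:gin}. Put $n=\lfloor N/2\rfloor$. Our starting point is the following formula from \cite[Section 3.3]{FIK}.

\begin{theorem}[Forrester, Ipsen and Kumar]\label{th:fik}
Let $p_{2k+1}(y)=y^{2k+1}-y^{2k-1}\prod_i\frac{k}{k+\ell_i}$, and set
\begin{align*}
W(x)&=\int_{[-1,1]^m}\delta(x-y_1\cdots y_m)\prod_{i=1}^m\Big(\frac{\ell_i}{B(\ell_i,\frac12)}\Big)^{1/2}(1-y_i^2)^{\ell_i-1}dy_i,\\
b_{jk}&=\delta_{jk}\prod_{i=1}^m\binom{L_i+2j}{2j}^{-1}+z\iint W(x)W(y)\,x^{2j}p_{2k+1}(y)\sgn(y-x)\,dx\,dy .
\end{align*}
Up to a factor independent of $z$, the polynomial $\E\big((1+z)^{\lfloor\NR/2\rfloor}\big)$ equals $\det[b_{jk}]_{0\le j,k<n}$ if $N$ is even. If $N$ is odd, it equals, up to such a factor, the determinant of $[b_{jk}]_{0\le j\le n,\,0\le k<n}$ with the column $[\int x^{2j}W(x)\,dx]_{0\le j\le n}$ appended.
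\end{theorem}

For $a>0$ let $T_a$ be a product of independent $\mathrm{Beta}(a,\ell_i)$ variables, $i=1,\dots,m$, and let $T_0=0$. With $T_b'$ an independent copy of $T_b$, define
\[
G(a,b)=\PP(T_a<T_b'),\qquad M_{ab}=G(a,b+\half)-G(a,b-\half).
\]
We index the matrix $M$ by the set $\cA=\{\frac{N-1}2-j:0\le j<n\}$. The smallest element of $\cA$ is $\frac12$ for even $N$ and $1$ for odd $N$.

\begin{corollary}\label{cor:det}
For every $N$ we have $\E\big((1+z)^{\lfloor\NR/2\rfloor}\big)=\det(I+zM)$.
\end{corollary}

\begin{proof}
Let $\mu_j=\int|x|^jW(x)\,dx$. The beta integral and the duplication formula give
\[
\mu_j\mu_{j+1}=\prod_i\binom{L_i+j}{j}^{-1},\qquad \frac{\mu_{2k+1}}{\mu_{2k-1}}=\prod_i\frac k{k+\ell_i}\quad(k\ge1).
\]
Under the density $|x|^jW(x)/\mu_j$, the variable $x^2$ has the law of $T_{(j+1)/2}$. The average of $\sgn(y)\sgn(y-x)$ over the sign of $x$ is $\mathbf 1_{|x|<|y|}$. Hence
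\[
b_{jk}=\mu_{2j}\mu_{2k+1}\big(\delta_{jk}+z[G(j+\half,k+1)-G(j+\half,k)]\big).
\]
Both sides of the claimed identity equal $1$ at $z=0$, so this settles even $N$.

For odd $N$, remove the factors $\mu$, so that the last column consists of ones. For each $k<n$ replace column $k$ by the sum of columns $0,\dots,k$. Its entries become $\mathbf 1_{j\le k}+zG(j+\frac12,k+1)$. Now subtract row $j+1$ from row $j$ for $j=0,\dots,n-1$, and expand along the last column. Since $G(a,b)=1-G(b,a)$, the remaining entries are $\delta_{jk}+zM_{k+1,j+1}$.
\end{proof}

\subsection{Preliminary estimates}

The matrix $M$ describes a Markov chain killed above $N/2$. We shall show that, in a suitable coordinate, one step of this chain is close to a step with density $g$ followed by rounding to a lattice of local spacing $\sigma$. The coordinate and the rounding cells are
\[
u(a)=\int_{1/2}^a\sigma(t)\,dt\quad(a\ge\half),\qquad I_b=[u(b-\half),u(b+\half)]\quad(b\in\cA),
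\]
with the convention $u(0)=0$. The cells tile $[0,u(N/2)]$.

If the spacing were a constant $h$, we would have the Toeplitz matrix with symbol $\phi_h$. Integrating the logarithm of a local symbol, as in \eqref{Xi}, is the classical rule of Kac, Murdock and Szeg\H o \cite{KMS}. Our task is to bound its error uniformly.

\begin{remark}
The variable $z=e^{2s}-1$ ranges over a fixed compact subset of $\Omega=\mathbb C\setminus(-\infty,-1]$. Unless stated otherwise, the positive constants $C$ (large) and $\gamma$ (small), and those implied by $O(\cdot)$, depend on this compact set only. We increase $C$ and decrease $\gamma$ finitely often without comment.
\end{remark}

\begin{proposition}\label{prop:tp}
All minors of $M$ are positive, and the eigenvalues of $M$ lie in $(0,1)$.
\end{proposition}

For $a,b\ge\frac12$ define $q_a:[0,\infty)\to\R$ and an error size $\eta$ by
\[
q_a(u(b))=\frac{\partial_bG(a,b)}{\sigma(b)},\qquad \eta(a)=\frac1a+\min\Big\{\frac1{2\lambda},\Big(\frac{\lambda^2}a\Big)^\gamma\Big\}.
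\]
Since $2\lambda\ge1$, decreasing $\gamma$ can only increase $\eta$.

\begin{proposition}\label{prop:kernel}
For $\frac12\le a\le b$ and $y\ge0$ we have
\begin{gather}
G(b,a)=1-G(a,b)\le Ce^{-(u(b)-u(a))/8},\label{tail}\\
|q_a(y)-g(y-u(a))|\le C\eta(a)e^{-\gamma|y-u(a)|}.\label{kernel}
\end{gather}
\end{proposition}

The Toeplitz model enters through the quantities
\[
\Psi(z,h)=\int_{-\pi}^\pi\log(1+z\phi_h(\theta))\frac{d\theta}{2\pi},\qquad
v_k(z,h)=\int_{-\pi}^\pi\frac{e^{-ik\theta}}{1+z\phi_h(\theta)}\frac{d\theta}{2\pi}.
\]
We write $\hat g(\xi)=\int e^{i\xi x}g(x)\,dx$.

\begin{proposition}\label{prop:symbol}
For all $h>0$ we have $0\le\phi_h\le1$, and
\begin{gather}
\sum_k|v_k(z,h)|e^{\gamma h|k|}\le C,\qquad|\partial_h\Psi(z,h)|\le Ce^{-\gamma h},\label{vk}\\
\Psi(z,h)=\frac h{2\pi}\int_\R\log(1+z\hat g(\xi))\,d\xi+O(\min\{h,h^3\}).\label{smallh}
\end{gather}
\end{proposition}

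Proposition \ref{prop:tp} is proved in Section \ref{sec:tp}, and the other two in Section \ref{sec:asy}.

\subsection{Proof of Theorem \ref{th:main}}

We build an approximate inverse $P=P(z)$ of $I+zM$ one row at a time, using in row $a$ the Toeplitz model with spacing $\sigma(a)$. Set
\[
\rho_h(y)=\sum_kv_k(z,h)g(y-kh),\qquad P_{ab}=\delta_{ab}-z\int_{I_b}\rho_{\sigma(a)}(y-u(a))\,dy,\qquad F=P(I+zM)-I.
\]
These depend analytically on $z\in\Omega$, and $F(0)=0$. By \eqref{vk} and Lemma \ref{lem:g},
\begin{equation}
|\rho_h(y)|+|\rho_h'(y)|\le Ce^{-\gamma|y|}.\label{rho}
\end{equation}
The definition of $v_k$ gives $v_j+z\sum_kv_kt_{j-k}=\delta_{j0}$, that is,
\begin{equation}
v_j=\delta_{j0}-z\int_{(j-\frac12)h}^{(j+\frac12)h}\rho_h(x)\,dx.\label{vrho}
\end{equation}

Let $w(a)=\min\{1,\sigma(a)\}$, and give $\mathbb C^{\cA}$ the inner product with weight $w$. The corresponding Hilbert--Schmidt norm is given by $\|A\|_2^2=\sum_{a,b}|A_{ab}|^2w(a)/w(b)$.

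\begin{lemma}\label{lem:trace}
We have $\tr P=\sum_{a\in\cA}v_0(z,\sigma(a))+O(1)$.
\end{lemma}

\begin{lemma}\label{lem:F}
We have $\|F\|_2+\|FP\|_2+|\tr F|+|\tr FP|\le C$.
\end{lemma}

Lemma \ref{lem:F} does not make $F$ small, so $I+F$ may fail to be invertible. Proposition \ref{prop:tp} removes this difficulty. It shows that
\[
H(z)=\tr(I+zM)^{-1}-\tr P(z)
\]
is analytic throughout $\Omega$. We claim that $H$ is bounded on compact subsets of $\Omega$, uniformly in all parameters.

Let $d(z)=\det(I+F(z))$. Apply $x\le e^{x-1}$ to the squared singular values of $I+F$, whose sum is $n+2\operatorname{Re}\tr F+\|F\|_2^2$. Doing so for all of them, and then for all but the smallest, gives Carleman's inequalities \cite{Car} in the form
\[
|d|^2\le e^{2\operatorname{Re}\tr F+\|F\|_2^2},\qquad|d|^2\,\|(I+F)^{-1}\|^2\le e^{1+2\operatorname{Re}\tr F+\|F\|_2^2}\quad(d\ne0).
\]
Where $d\neq0$ we have
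\[
(I+zM)^{-1}=(I+F)^{-1}P=P-FP+F(I+F)^{-1}FP.
\]
Lemma \ref{lem:F} now gives $|d|+|dH|\le C$.

Suppose that the claim fails. Then, along some sequence of parameters, there are points $z_j\to z_*\in\Omega$ with $|H_j(z_j)|\to\infty$. By Montel's theorem we may assume that $d_j$ converges locally uniformly in $\Omega$. The limit equals $1$ at the origin, so it has no zeros on some small circle around $z_*$. On this circle the $H_j$ are eventually uniformly bounded. This contradicts the maximum principle and proves the claim.

Now put $E(z)=\log\det(I+zM)-\sum_{a\in\cA}\Psi(z,\sigma(a))$. This function is analytic in $\Omega$, and $E(0)=0$. By the claim and Lemma \ref{lem:trace},
\[
zE'(z)=\sum_{a\in\cA}v_0(z,\sigma(a))-\tr(I+zM)^{-1}=O(1).
\]
Hence $E'=O(1)$, where near $z=0$ we use the maximum principle. As $\Omega$ is star-shaped about $0$, we get $E=O(1)$.

Since $\sigma$ is monotone, \eqref{vk} shows that the bounded function $a\mapsto\Psi(z,\sigma(a))$ has total variation $O(1)$. Its sum over $\cA$ is therefore $\Xi(s)+O(1)$. Finally, Corollary \ref{cor:det} gives $\E(e^{s\NR})=e^{s(N-2n)}\det(I+zM)$, which does not vanish for $z\in\Omega$. This proves \eqref{main}. The statements on cumulants follow from Cauchy's estimates. \qed

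\section{Proof of Lemmas \ref{lem:trace} and \ref{lem:F}}\label{sec:lemmas}

We use the properties of $\sigma$, $u$ and $g$ in Appendix \ref{app:bounds} throughout. Every error in row $a$ will be controlled by
\[
\varepsilon(a)=\eta(a)e^{-\gamma\sigma(a)}+\varepsilon_\partial(a),\qquad\varepsilon_\partial(a)=e^{-\gamma u(a)}+e^{-\gamma(u(N/2)-u(a))}.
\]

\begin{lemma}\label{lem:sum}
For each fixed $\gamma>0$ and all $y\in\R$,
\[
\sum_{a\in\cA}w(a)e^{-\gamma|u(a)-y|}\le C,\qquad\sum_{a\in\cA}w(a)\varepsilon(a)\le C.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sigma}(c), the intervals $[u(a),u(a)+w(a)/4)$ are disjoint. Comparison with an integral gives the first bound, and hence the part of the second that involves $\varepsilon_\partial$.

For $k\ge-1$, the sum of $w(a)e^{-\gamma\sigma(a)}/a$ over $2^k\le a<2^{k+1}$ is at most $C\min\{\sigma(2^k),1/\sigma(2^k)\}$. Since $\sigma(2^{k+1})\le\sigma(2^k)/\sqrt2$, these minima are dominated by two geometric series.

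For the remaining part, use $\sigma(a)\le\sqrt\lambda/a$ and split the sum at $a=(2\lambda)^{2+1/\gamma}$. This gives
\begin{equation}
\sum_{2a\in\mathbb N}\sigma(a)\min\Big\{\frac1{2\lambda},\Big(\frac{\lambda^2}a\Big)^\gamma\Big\}\le C\,\frac{\log(2+\lambda)}{\sqrt\lambda},\label{loglambda}
\end{equation}
which is bounded.
\end{proof}

Call a matrix $A$ \emph{local} if $|A_{ab}|\le Cw(b)e^{-\gamma|u(a)-u(b)|}$. Call it \emph{negligible} if it is local and
\[
\sum_a|A_{aa}|+\sum_{a,b}w(a)|A_{ab}|\le C.
\]
A negligible matrix satisfies $|\tr A|\le C$. It also satisfies $\|A\|_2\le C$, because $|A_{ab}|/w(b)\le C$. By Lemma \ref{lem:sum}, a local matrix is negligible provided that, for every $a$,
\begin{equation}
\sum_b|A_{ab}|\le C\varepsilon(a),\qquad|A_{aa}|\le Cw(a)\varepsilon(a).\label{crit}
\end{equation}
It suffices to check \eqref{crit} for $a\ge1$, since $\varepsilon(\frac12)\ge1$ and $w(\frac12)=1$.

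\begin{lemma}\label{lem:alg}
\textup{(i)} If $|f_a(y)|\le Ce^{-\gamma|y-u(a)|}$, then the matrix with entries $\int_{I_b}f_a$ is local.

\textup{(ii)} A product of two local matrices is local. It is negligible if either factor is negligible.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:sigma}(d). Locality of products follows from the triangle inequality and the first bound of Lemma \ref{lem:sum}. The same bound shows that a local matrix $A'$ satisfies $\sum_b|A'_{cb}|\le C$ and $\sum_aw(a)|A'_{ac}|\le Cw(c)$. Also $|A'_{ac}|\le Cw(c)$. So for both $AA'$ and $A'A$, the two sums defining negligibility are at most $C\sum_{a,b}w(a)|A_{ab}|$.
\end{proof}

In particular $P-I$ is local, and so is the matrix $M^0_{ab}=\int_{I_b}g(y-u(a))\,dy$.

\begin{lemma}\label{lem:model}
The matrix $A=M-M^0$ is negligible.
\end{lemma}

\begin{proof}
With $f_a(y)=q_a(y)-g(y-u(a))$ we have
\[
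A_{ab}=\int_{I_b}f_a+\mathbf 1_{b=1/2}\,G(a,\half).
\]
This is local by Proposition \ref{prop:kernel}. Let $a\ge1$. The cell $I_a$ contains all points within $\sigma(a)/4$ of $u(a)$, so the integral of $|f_a|$ over $[0,\infty)\setminus I_a$ is at most $C\varepsilon(a)$. By \eqref{tail} we have $G(a,b)\to1$ as $b\to\infty$, and therefore
\[
\int_0^\infty f_a=\int_{-\infty}^{-u(a)}g-G(a,\half)=O(\varepsilon_\partial(a)).
\]
Subtraction gives $|A_{aa}|\le C\varepsilon(a)$, and the first part of \eqref{crit} follows. This also gives the second part when $\sigma(a)\ge1$. When $\sigma(a)<1$, use $|A_{aa}|\le C\eta(a)|I_a|\le C\eta(a)\sigma(a)$.
\end{proof}

Next we compare rounding to the true lattice with rounding to an evenly spaced one. The first-order effect of the uneven spacing cancels, and this is what prevents the total error from growing with $N$.

Fix $a\in\cA$ with $a\ge1$. Put $h=\sigma(a)$, $\rho=\rho_h$ and $U=[-u(a),u(N/2)-u(a)]$. Let $R_0(x)$ be the multiple of $h$ nearest to $x$. For $x\in U$, let $R(x)=u(c)-u(a)$, where $c$ is determined by $x+u(a)\in I_c$.

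\begin{lemma}\label{lem:round}
If $|f|,|f'|,|f''|\le1$ on $\R$, then
\[
\Big|\int_\R\rho(x)f(R_0(x))\,dx-\int_U\rho(x)f(R(x))\,dx\Big|\le C\varepsilon(a).
\]
\end{lemma}

\begin{proof}
Denote the left side by $\Delta$. We first prove that
\begin{equation}
\Delta\le C(a^{-1}+\lambda^{-1})e^{-\gamma h}+C\varepsilon_\partial(a).\label{round1}
\end{equation}
Let $\chi_1(t)=u(a+t)-u(a)$ for $|t|\le a/2$, and extend $\chi_1$ linearly to a $C^1$ function on $\R$. Put $\zeta(t)=\chi_1(t)-ht$, and put $\chi_\tau(t)=ht+\tau\zeta(t)$ for $0\le\tau\le1$. By Lemma \ref{lem:sigma}(a),
\begin{equation}
h/2\le\chi_\tau'\le2h,\qquad|\zeta'(t)|\le Ch|t|/a,\qquad|\zeta(t)|\le Cht^2/a.\label{zeta}
\end{equation}
Define
\[
J(\tau)=\sum_{k\in\mathbb Z}f(\chi_\tau(k))\int_{\chi_\tau(k-1/2)}^{\chi_\tau(k+1/2)}\rho(x)\,dx .
\]
Then $J(0)$ is the first integral in the lemma.

If $x=\chi_1(t)$ and $|x|\le ah/8$, then $|t|\le a/4$, and the integer $k$ nearest to $t$ has $|k|\le a/2$. If in addition $x<u(N/2)-u(a)$, then $a+k\in\cA$ and $R(x)=\chi_1(k)$. By \eqref{rho}, the second integral in the lemma is thus
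\[
J(1)+O(e^{-\gamma ah/8}+\varepsilon_\partial(a)).
\]
Since $a\ge1$ and $(ah)^{-2}\le a^{-1}+\lambda^{-1}$, this error is admissible in \eqref{round1}.

It remains to bound $J'$. Write $\chi=\chi_\tau$. Differentiating, and grouping the two terms that come from each endpoint, we get
\begin{equation}
J'(\tau)=\sum_k\zeta(k)f'(\chi(k))\int_{\chi(k-1/2)}^{\chi(k+1/2)}\rho-\sum_k\zeta(k+\half)\rho(\chi(k+\half))\int_{\chi(k)}^{\chi(k+1)}f'.\label{Jprime}
\end{equation}
These operations are justified by \eqref{rho} and \eqref{zeta}.

Suppose that $h\ge1$. As $\zeta(0)=0$, we obtain
\[
|J'|\le \frac Ca\sum_{k\ge1}hk^2e^{-\gamma hk/4}\le\frac Ca\,e^{-\gamma h/8}.
\]

Suppose that $h<1$. Let $[t]$ be the integer nearest to $t$, and let $t^*=\lfloor t\rfloor+\frac12$. The two sums in \eqref{Jprime} are
\[
\int\zeta([t])f'(\chi([t]))\,\rho(\chi(t))\chi'(t)\,dt\qquad\text{and}\qquad\int\zeta(t^*)\rho(\chi(t^*))\,f'(\chi(t))\chi'(t)\,dt .
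\]
Within distance $\frac12$ of $t$ we have $|\zeta'|+h|\zeta|\le C(1+h|t|)^2/a$. Hence each of these integrals differs from $\int\zeta\,f'(\chi)\rho(\chi)\chi'\,dt$ by at most
\[
\frac Ca\int(1+h|t|)^2e^{-\gamma h|t|/2}\,h\,dt\le\frac Ca.
\]
So $|J'|\le C/a$, and \eqref{round1} holds in both cases.

For $a\le\lambda^2$, \eqref{round1} is the assertion of the lemma. Now let $a>\lambda^2$, so that $h\le\sqrt\lambda/a\le1$. If $x+u(a)=u(t)\in I_c$, then $t\le2c$, and Lemma \ref{lem:sigma} gives
\[
|R(x)-x|\le2\sigma(c)\le4\sqrt\lambda/t\le4e^{2|x|}\sqrt\lambda/a.
\]
The same bound holds for $|R_0(x)-x|$. For $0<\vartheta\le1$ we have $|f(x')-f(x)|\le2|x'-x|^\vartheta$. Choose $\vartheta$ so small that $\int|\rho(x)|e^{2\vartheta|x|}dx\le C$. Then both integrals in the lemma equal
\[
\int_\R\rho f+O\big((\sqrt\lambda/a)^\vartheta+\varepsilon_\partial(a)\big).
\]
Since $\sqrt\lambda\le3\lambda^2$, the smaller of this bound and \eqref{round1} is at most $C\varepsilon(a)$.
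\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Let $a\ge1$. By \eqref{vrho},
\[
P_{aa}-v_0(z,h)=z\int_{-h/2}^{h/2}\rho-z\int_{\chi_1(-1/2)}^{\chi_1(1/2)}\rho .
\]
By \eqref{zeta}, corresponding endpoints differ by $O(h/a)$ and have modulus at least $h/4$. The right side is therefore $O(he^{-\gamma h/4}/a)=O(w(a)\varepsilon(a))$. Sum over $a$ using Lemma \ref{lem:sum}. The index $a=\frac12$, if present, contributes $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Let $F^0=P(I+zM^0)-I$, which is local. Fix $a\ge1$. By \eqref{vrho} and the definitions,
\begin{align*}
\rho(y)&=g(y)-z\int_\R\rho(x)g(y-R_0(x))\,dx,\\
(PM^0)_{ab}&=\int_{I_b-u(a)}\Big(g(y)-z\int_U\rho(x)g(y-R(x))\,dx\Big)dy .
\end{align*}
It follows that $F^0_{ab}=z^2\int_{I_b-u(a)}\Delta_a(y)\,dy$, where
\[
\Delta_a(y)=\int_\R\rho(x)g(y-R_0(x))\,dx-\int_U\rho(x)g(y-R(x))\,dx .
\]
Lemma \ref{lem:round}, applied to a constant multiple of $f(x)=g(y-x)$, gives $\sup|\Delta_a|\le C\varepsilon(a)$. Applied to multiples of $f(x)=\int\varphi(y)g(y-x)\,dy$ with arbitrary $|\varphi|\le1$, it gives $\int|\Delta_a|\le C\varepsilon(a)$. As $|I_a|\le2\sigma(a)$, these two bounds imply \eqref{crit}. So $F^0$ is negligible.

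By Lemmas \ref{lem:alg} and \ref{lem:model}, the matrices $F=F^0+zP(M-M^0)$ and $FP$ are negligible as well.
\end{proof}

\section{Equal truncations and the constant term}\label{sec:equal}

\begin{proof}[Proof of Theorem \ref{th:equal}\textup{(i)}]
Here $\sigma(a)^2=\lambda/(a(a+L/2))$, so
\begin{equation}
\int_0^{N/2}\sigma(a)\,da=2\sqrt\lambda\,\arctanh\sqrt\alpha.\label{length}
\end{equation}
Since $\sigma(a)^2\le m/a$, we have $\int_0^\infty\min\{\sigma,\sigma^3\}\,da\le4m$. Insert \eqref{smallh} into \eqref{Xi}, use \eqref{ghat} and substitute $t=\sqrt\lambda\,\xi$. By Theorem \ref{th:main}, this gives \eqref{eqmgf}.

Cauchy's estimates allow us to differentiate \eqref{eqmgf} at $s=0$. The identities
\[
\int\hat g=2\pi g(0),\qquad\int\hat g^2=2\pi\int g^2=2\pi g(0)\frac{B(2\lambda,\frac12)}{B(\lambda,\frac12)}
\]
then give \eqref{eqmean} and \eqref{eqvar}.
\end{proof}

For general $L_i$ put $d_j=2G(\frac j2,\frac{j+1}2)-1$, so that $d_0=1$ and $2M_{aa}=d_{2a-1}+d_{2a}$. By Corollary \ref{cor:det},
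\begin{equation}
\E(\NR)=N-2n+2\tr M=\sum_{j=0}^{N-1}d_j.\label{exact}
\end{equation}
This is a probabilistic form of the alternating sums of Meijer $G$-functions used in \cite{S17,FIK,LMS}.

\begin{proof}[Proof of Theorem \ref{th:equal}\textup{(ii)}]
By \eqref{length} and \eqref{exact}, the remainder in \eqref{eqmean} is $\sum_{j<N}r_j$, where
\[
r_j=d_j-2g(0)\int_{j/2}^{(j+1)/2}\sigma(t)\,dt .
\]
Let $j\ge1$ and $a=j/2$. Since $G(a,a)=\frac12$, we have $d_j=2\int_{u(a)}^{u(a+1/2)}q_a$. From \eqref{kernel} and $g(x)=g(0)+O(x^2)$ we get $|r_j|\le C(\sigma(a)\eta(a)+\sigma(a)^3)$. By \eqref{loglambda}, for every $j_0\ge1$,
\begin{equation}
\sum_{j\ge j_0}|r_j|\le Cm^{3/2}j_0^{-1/2}+C\lambda^{-1/2}\log(2+\lambda).\label{rtail}
\end{equation}
As $L\to\infty$, the variable $L^mT_{j/2}$ converges in law to $\Pi_j$. Also $g(0)\to1/(2\sqrt\pi)$, and $\sigma(t)$ increases to $\sqrt{m/t}$. So $r_j$ tends to the $j$-th term of \eqref{beta}. Together with \eqref{rtail}, this proves that \eqref{beta} converges absolutely and that $\sum_{j<N}r_j\to\beta_m$.

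By \eqref{exact} and Appendix \ref{app:gin}, the sum of the first $N$ terms of \eqref{beta} is $\E(\NR)-\sqrt{2mN/\pi}$ for a product of $m$ Ginibre matrices. Thus $\beta_1=\frac12$ by \cite{EKS}. By \eqref{gin} and the substitution $x=m/(8y^2)$,
\[
\beta_m=\frac m4\int_0^\infty\Big(\erf y-\frac{2y}{\sqrt\pi}\Big)\frac{dy}{y^3}+O(1).
\]
Two integrations by parts show that the integral equals $-1$.
\end{proof}

\section{Total positivity and fluctuations}\label{sec:tp}

We use two classical theorems; see \cite[Chapters 2 and 5]{Pin}. Fekete's criterion states that all minors of a matrix are positive if those formed from consecutive rows and consecutive columns are positive. The Gantmacher--Krein theorem states that the eigenvalues of such a square matrix are positive and simple.

\begin{proof}[Proof of Proposition \ref{prop:tp}]
For $a>0$, the density $f_a$ of $T_a$ on $(0,1)$ is proportional to $t^a$ times a positive function that does not depend on $a$. Generalised Vandermonde determinants are positive, so
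\begin{equation}
\det[f_{a_i}(t_j)]>0\qquad\text{for increasing sequences }a_i>0\text{ and }t_j\in(0,1).\label{vdm}
\end{equation}
Put $Q_b(t)=\PP(T_{b+1/2}>t)-\PP(T_{b-1/2}>t)$, so that $M_{ab}=\int_0^1f_aQ_b$. By Andr\'eief's identity,
\[
\det[M_{a_ib_j}]_{i,j=1}^r=\int_{0<t_1<\dots<t_r<1}\det[f_{a_i}(t_j)]\,\det[Q_{b_i}(t_j)]\,dt .
\]
By Fekete's criterion, it suffices to show that the last determinant is positive when $b_i=b+i-\frac12$ for some $b\ge0$.

Let $J_0=[0,t_1]$, $J_1=(t_1,t_2]$, \dots, $J_r=(t_r,1]$. Consider the matrix
\[
\big[\PP(T_{b+i}\in J_j\cup\dots\cup J_r)\big]_{i,j=0}^r,
\]
whose first column consists of ones. Taking differences of successive rows shows that its determinant is $\det[Q_{b_i}(t_j)]_{i,j=1}^r$. Taking differences of successive columns shows that it is also $\det[\PP(T_{b+i}\in J_j)]_{i,j=0}^r$.

If $b>0$, the latter is the integral of a determinant of the form \eqref{vdm} over $J_0\times\dots\times J_r$, and so it is positive. If $b=0$, the first row is $(1,0,\dots,0)$, and the same argument applies to the complementary minor.

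Thus all minors of $M$ are positive, and so are its eigenvalues. The sum of row $a$ is at most $G(a,N/2)<1$, so the eigenvalues are less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bern}]
Let $p_1,\dots,p_n\in(0,1)$ be the eigenvalues of $M$. By Corollary \ref{cor:det}, $\E(x^{\lfloor\NR/2\rfloor})=\prod_j(1-p_j+p_jx)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fluct}]
(i) Let $S$ be a sum of independent Bernoulli variables with variance $\varsigma^2>0$. By \cite[Eq.~(25)]{Pit},
\[
\sup_{j\in\mathbb Z}\big|\varsigma\,\PP(S=j)-(2\pi)^{-1/2}e^{-(j-\E S)^2/(2\varsigma^2)}\big|\le C/\varsigma
\]
with $C$ absolute. Apply this bound, as in \cite{F23}, and the Berry--Esseen theorem to $S=\lfloor\NR/2\rfloor$.

(ii) By Theorem \ref{th:main} and Parseval's identity,
\[
V=4\int_0^{N/2}\mathcal V(\sigma(a))\,da+O(1),\qquad\mathcal V(h)=t_0-\sum_kt_k^2=\sum_kt_k(t_0-t_k).
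\]
The numbers $t_k$ decrease with $|k|$. By Lemma \ref{lem:g}, $t_0\ge\gamma\min\{1,h\}$, while $t_k\le C\min\{1,h\}e^{-(k-1/2)h/2}$ for $k\ge1$. So there is an absolute constant $x_0>0$ such that $t_k\le t_0/2$ whenever $(k-\frac12)h\ge x_0$. The least such $k$ has $(k-\frac12)h\le\max\{h/2,3x_0\}$. Using $g(x)\ge\gamma e^{-x^2/4}$, we obtain
\[
\mathcal V(h)\ge\gamma\min\{1,h\}\,e^{-(h+2)^2/16}.
\]

Let $m\le(8-\epsilon)N\log N$, and suppose first that $\sigma(N/2)\ge\frac12$. For $(1-\frac\epsilon{16})\frac N2\le a\le\frac N2$ we then have
\[
\frac14\le\sigma(a)^2\le\frac ma\le16\,\frac{1-\epsilon/8}{1-\epsilon/16}\,\log N.
\]
This range contributes at least a positive power of $N$ to $V$.

Suppose instead that $\sigma(N/2)<\frac12$. Choose $a_0\in[\frac12,\frac N2]$ with $\sigma(a_0)=1$. Since $a\sigma(a)$ increases, we have $a_0\le N/4$, and $a_0/a\le\sigma(a)\le1$ for $a\ge a_0$. The range $a\ge a_0$ contributes at least $\gamma a_0\log(N/(2a_0))$. By concavity in $a_0$, this is at least $\gamma\min\{\frac12\log N,\frac N4\log2\}$. In both cases $V\to\infty$.

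For the second assertion, \eqref{chernoff} and \eqref{D} below give $1-d_j\le2e^{-\sigma(N/2)^2/16}$ for $1\le j<N$. Insert this into \eqref{exact} and let all $L_i\to\infty$. We get $\E(N-\NR)\le2Ne^{-m/(8N)}$, which tends to zero.

(iii) Let $\PP_s$ be the law of $\NR$ tilted by $e^{s\NR}$, so that
\[
\PP(\NR=k)=e^{-sk}\,\E(e^{s\NR})\,\PP_s(\NR=k).
\]
Tilting preserves the Bernoulli representation. By \eqref{main} and Cauchy's estimates, the tilted mean is $k+O(1)$ and the tilted variance is $\Xi''(s)+O(1)$. Once $\Xi''(s)$ is large enough, the bound used in (i) shows that $\sqrt{\Xi''(s)}\,\PP_s(\NR=k)$ lies between two positive constants. Now apply \eqref{main}.
\end{proof}

\section{Kernel and symbol asymptotics}\label{sec:asy}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Let $\kappa(s)=\sum_i(\log\Gamma(s)-\log\Gamma(s+\ell_i))$ for $\operatorname{Re}s>0$. The variable $Y_a=-\log T_a$ has density $e^{-ay-\kappa(a)}\omega(y)$ on $(0,\infty)$, where $\omega$ is the convolution of the functions $(1-e^{-y})^{\ell_i-1}/\Gamma(\ell_i)$. Hence $\Var(Y_a)=\kappa''(a)$. With $Y_a$, $Y_b$, $Y_b'$ independent,
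\begin{equation}
G(a,b)=\PP(Y_b<Y_a),\qquad\partial_bG(a,b)=\E\big((Y_b'-Y_b)\mathbf 1_{Y_b<Y_a}\big).\label{cov}
\end{equation}

Let $\nu$ be the sum of the Lebesgue measures on the intervals $[0,\ell_i]$. The series for the digamma function gives
\[
\kappa''(s)=\int\sum_{k\ge0}\frac{2}{(s+r+k)^3}\,\nu(dr),\qquad\text{while}\qquad\sigma(a)^2=\int\frac{\nu(dr)}{(a+r)^2}.
\]
Comparing the sum with an integral, and differentiating termwise, we find
\begin{equation}
\sigma(a)^2\le\kappa''(a)\le(1+2/a)\sigma(a)^2,\qquad|\kappa^{(4)}(a+it)|\le12\kappa''(a)/a^2.\label{kappa}
\end{equation}

For $a,b\ge\frac12$ write
\[
x=u(b)-u(a),\quad q=q_a(u(b)),\quad c=\frac{a+b}2,\quad\delta=\frac{b-a}2,\quad D=\kappa(a)+\kappa(b)-2\kappa(c).
\]
We prove a crude bound, then one approximation suited to large $\lambda$ and another suited to $a\gg\lambda^2$.

\emph{Step 1: tails.} Let $a\le b$. Markov's inequality gives
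\begin{equation}
1-G(a,b)\le\E(e^{\delta(Y_b-Y_a)})=e^{-D},\label{chernoff}
\end{equation}
and by \eqref{kappa},
\begin{equation}
D=\int_a^b\min\{t-a,b-t\}\kappa''(t)\,dt\ge\int_a^b\min\{t-a,b-t\}\sigma(t)^2\,dt.\label{D}
\end{equation}
The function $(t-a)\sigma(t)=(1-a/t)\,t\sigma(t)$ increases for $t\ge a$, and it reaches $\frac14$ at some $t_*\le2a$. Moreover $\int_a^{t_*}\sigma\le2(t_*-a)\sigma(t_*)=\frac12$. Since $\sigma$ decreases, $\int_a^c\sigma\ge x/2$. Keeping only $t\in[t_*,c]$ in \eqref{D}, we get $D\ge(x-1)/8$. This proves \eqref{tail}.

The second expression in \eqref{cov} is a covariance. For either order of $a$ and $b$, the Cauchy--Schwarz inequality therefore gives $|\partial_bG|^2\le\kappa''(b)G(1-G)\le5\sigma(b)^2e^{-D}$. Hence
\begin{equation}
|q|+g(x)\le Ce^{-|x|/16}.\label{crude}
\end{equation}

\emph{Step 2: Gaussian approximation.} Put $\epsilon=a^{-1}+\lambda^{-1}$. We show that
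\begin{equation}
|q-g(x)|\le C\epsilon\,e^{-|x|/32}.\label{gauss}
\end{equation}
By \eqref{crude}, we may assume that $\epsilon$ is below a small absolute constant and that $|x|\le\epsilon^{-1/8}$. Parts (b) and (c) of Lemma \ref{lem:sigma} then give $|\delta|\le a|x|\sqrt\epsilon\le a/4$.

Laplace inversion along a vertical line with $0<\operatorname{Re}s<a$ gives
\[
G(a,b)=\frac1{2\pi i}\int e^{\kappa(a-s)+\kappa(b+s)-\kappa(a)-\kappa(b)}\,\frac{ds}s .
\]
For fixed parameters, Stirling's formula shows that the integrand and its $b$-derivative are $O(|s|^{-1-2\lambda})$. We may thus differentiate in $b$, which removes the pole at $s=0$, and then move the line to $s=-\delta+it$. The result is
\begin{equation}
\partial_bG(a,b)=\frac{e^{-D}}{2\pi}\int_\R e^{-\Theta(t)}\int_0^1\kappa''\big(b+\tau(it-\delta)\big)\,d\tau\,dt,\label{fourier}
\end{equation}
where
\[
\Theta(t)=2\kappa(c)-2\operatorname{Re}\kappa(c+it)=\int\sum_{k\ge0}\frac{2t^2}{(c+r+k)((c+r+k)^2+t^2)}\,\nu(dr).
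\]

Let $K=c^2\sigma(c)^2$, so that $K\ge1/(2\epsilon)$. Comparison with an integral and concavity of the logarithm give
\[
\kappa''(c)t^2\ge\Theta(t)\ge\int\log\Big(1+\frac{t^2}{(c+r)^2}\Big)\nu(dr)\ge K\log\Big(1+\frac{t^2}{c^2}\Big).
\]
So $\int e^{-\Theta}$ lies between $\sqrt{\pi/\kappa''(c)}$ and $cB(\frac12,K-\frac12)$, and $\int t^2e^{-\Theta}\le c^3B(\frac32,K-\frac32)$. Consequently
\begin{equation}
\int e^{-\Theta}\,dt=\frac{\sqrt\pi}{\sigma(c)}(1+O(\epsilon)),\qquad\int t^2e^{-\Theta}\,dt\le\frac C{\sigma(c)^3}.\label{moments}
\end{equation}

Expand $\kappa''$ about $p=(b+c)/2$ and use \eqref{kappa}. The inner integral in \eqref{fourier} becomes
\[
\kappa''(p)+\frac{it}2\kappa'''(p)+O\Big(\frac{\sigma(a)^2(\delta^2+t^2)}{a^2}\Big).
\]
The term linear in $t$ integrates to zero. Since $(\log\sigma)''=O(a^{-2})$ between $a$ and $b$, we have $\kappa''(p)=\sigma(b)\sigma(c)(1+O(a^{-1}+\delta^2/a^2))$. With \eqref{moments}, this yields
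\[
q=\frac{e^{-D}}{2\sqrt\pi}\big(1+O(\epsilon(1+x^2))\big).
\]
Taylor expansion about $c$ gives $x=2\delta\sigma(c)(1+O(\delta^2/a^2))$ and $D=\delta^2\kappa''(c)(1+O(\delta^2/a^2))$. Hence $D=x^2/4+O(\epsilon(1+x^4))$, and
\[
q=\frac{e^{-x^2/4}}{2\sqrt\pi}\big(1+O(\epsilon(1+x^4))\big).
\]
The same formula holds for $g(x)$, by \eqref{sigmag}, Stirling's formula and $\log\cosh y=y^2/2+O(y^4)$. This proves \eqref{gauss}.

\emph{Step 3: gamma approximation.} Put $a_*=\min\{a,b\}$. We show that
\begin{equation}
|q-g(x)|\le C\lambda^2/a_*.\label{gamma}
\end{equation}
By \eqref{crude}, we may assume that $\lambda^2/a_*$ is below a small absolute constant. We have $e^{-y}\le(1-e^{-y})/y\le1$ and $|\ell_i-1|\le\lambda$. It follows that
\[
\omega(y)=\frac{y^{\lambda-1}}{\Gamma(\lambda)}\,\omega_1(y),\qquad|\log\omega_1(y)|\le\lambda y.
\]
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be independent gamma variables with shape $\lambda$ and scale $1$. The density of $aY_a$ with respect to the law of $\Gamma_1$ is proportional to $\omega_1(\cdot/a)$. Also
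\[
\E\big((\omega_1(\Gamma_1/a)-1)^2\big)\le\frac{\lambda^2}{a^2}\,\E(\Gamma_1^2e^{2\lambda\Gamma_1/a})=\frac{\lambda^3(\lambda+1)}{a^2}\Big(1-\frac{2\lambda}a\Big)^{-\lambda-2}\le\frac{C\lambda^4}{a^2}.
\]
The same holds with $b$ in place of $a$. By independence, the density of $(aY_a,bY_b,bY_b')$ with respect to the law of $(\Gamma_1,\Gamma_2,\Gamma_3)$ is within $C\lambda^2/a_*$ of $1$ in $L^2$. From \eqref{cov} and the Cauchy--Schwarz inequality,
\[
b\,\partial_bG(a,b)=\E\big((\Gamma_3-\Gamma_2)\mathbf 1_{\Gamma_2/b<\Gamma_1/a}\big)+O(\lambda^{5/2}/a_*).
\]
By the computation that gave \eqref{cov}, the expectation is $b\,\partial_b\PP(\Gamma_2/b<\Gamma_1/a)$. By Lemma \ref{lem:g}, this equals $\sqrt\lambda\,g(\sqrt\lambda\log(b/a))$.

Lemma \ref{lem:sigma}(b) gives $t\sigma(t)=\sqrt\lambda\,(1+O(\lambda/t))$ for $t\ge a_*$. Hence $x=\sqrt\lambda\log(b/a)+O(\lambda^{3/2}/a_*)$. Dividing by $b\sigma(b)$ and using $|g'|\le C$, we obtain \eqref{gamma}.

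Finally, $a_*\ge ae^{-2|x|}$ by Lemma \ref{lem:sigma}(c). The geometric mean of \eqref{gamma} and \eqref{crude}, with weights $\frac1{100}$ and $\frac{99}{100}$, gives
\[
|q-g(x)|\le C(\lambda^2/a)^{1/100}e^{-|x|/32}.
\]
Together with \eqref{gauss}, this proves \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symbol}]
Let $Z$ have density $g$, and let $[\,\cdot\,]$ denote the nearest integer. Then $\phi_h(\theta)=\E(e^{i\theta[Z/h]})$ is real and at most $1$. Poisson summation gives
\begin{equation}
\phi_h(\theta)=2\sin\frac\theta2\,\sum_{j\in\mathbb Z}\frac{(-1)^j}{\theta+2\pi j}\,\hat g\Big(\frac{\theta+2\pi j}h\Big).\label{poisson}
\end{equation}
By \eqref{ghat}, $\hat g$ is even, positive and decreasing on $(0,\infty)$. For $0<\theta<2\pi$, the terms $j=0,1,\dots$ therefore form an alternating series with decreasing moduli and a positive first term. So do the terms $j=-1,-2,\dots$. Hence $\phi_h\ge0$.

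We have $|[Z/h]|\le2|Z|/h$. For $|\tau|\le2\gamma h$ and small $\gamma$, it follows that
\[
|\phi_h(\theta+i\tau)-\phi_h(\theta)|\le\E(e^{4\gamma|Z|}-1)=O(\gamma).
\]
We may thus choose $\gamma$ so that $|1+z\phi_h|\ge1/C$ in this strip. Now write
\[
v_k=\delta_{k0}-zt_k+z^2\int_{-\pi}^\pi\frac{\phi_h(\theta)^2e^{-ik\theta}}{1+z\phi_h(\theta)}\frac{d\theta}{2\pi}.
\]
Shift the contour to the appropriate edge of the strip and use Parseval's identity. The integral is then bounded by
\[
Ce^{-2\gamma h|k|}\sum_jt_j^2e^{4\gamma h|j|}\le Ce^{-2\gamma h|k|}\,t_0\,\E(e^{8\gamma|Z|})\le C\min\{1,h\}e^{-2\gamma h|k|}.
\]
Also $\sum_kt_ke^{\gamma h|k|}\le\E(e^{2\gamma|Z|})\le C$. This proves the first bound in \eqref{vk}.

For the second, note that $\partial_h\Psi=z\sum_kv_{-k}t_k'(h)$. Here $ht_k'(h)$ is the increment of $xg(x)$ over $[(k-\frac12)h,(k+\frac12)h]$. So $\sup_k|t_k'(h)|\le Ce^{-\gamma h}$, by the mean value theorem for $h\le1$ and by the decay of $g$ for $h\ge1$.

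For $h\ge1$, \eqref{smallh} holds because $\Psi$ and $\int\hat g$ are bounded. Let $h<1$ and $|\xi|\le\pi/h$. By \eqref{poisson} and \eqref{ghat},
\[
\phi_h(h\xi)=\hat g(\xi)+O(h^2\xi^2\hat g(\xi)+h^6).
\]
The function $y\mapsto\log(1+zy)$ is Lipschitz on $[0,1]$, and $\int_{|\xi|>\pi/h}\hat g=O(h^5)$. Substituting $\theta=h\xi$ in the definition of $\Psi$ gives \eqref{smallh}.
\end{proof}

\appendix

\section{Real Ginibre factors}\label{app:gin}

Fix $N$ and $m$. The first $N$ columns of a Haar orthogonal matrix of size $N+L$ have the law of $Y(Y^{\mathrm T}Y)^{-1/2}$, where $Y$ is an $(N+L)\times N$ standard Gaussian matrix. The corner $\tilde O$ is therefore almost surely invertible. By the law of large numbers, $\sqrt L\,\tilde O$ converges in law to a real Ginibre matrix as $L\to\infty$.

A product with at least one Ginibre factor has a density, as one sees by conditioning on the other factors. Its eigenvalues are thus almost surely simple. The function $\NR$ is invariant under scaling, and it is locally constant at matrices with simple eigenvalues. Consequently, when some of the $L_i$ tend to infinity, the law of $\NR$ converges to its law for the product with the corresponding Ginibre factors.

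Along a subsequence, the Bernoulli parameters converge in $[0,1]$. This proves Theorem \ref{th:bern} for the limit, as well as the absence of zeros in the strip and the convergence of $\log\E(e^{s\NR})$. Also $\sigma$ converges pointwise and $g$ converges in $L^1$. So the bounds $0\le\phi_h\le1$ persist, and $\Xi(s)$ converges by dominated convergence. The constant in \eqref{main} does not depend on the $L_i$, and hence Theorem \ref{th:main} holds for the limit. The pointwise bounds on $g$ used for Corollary \ref{cor:fluct} also hold for $\lambda=\infty$, so its proof is unchanged.

\section{Elementary bounds}\label{app:bounds}

\begin{lemma}\label{lem:sigma}
Let $a,b\ge\frac12$.
\begin{enumerate}
\item[(a)] $-1\le a\sigma'(a)/\sigma(a)\le-\frac12$ and $|\sigma''(a)|\le C\sigma(a)/a^2$.
\item[(b)] $\frac14\le(a^{-1}+\lambda^{-1})^{-1}\le a^2\sigma(a)^2\le\min\{\lambda,ma\}$.
\item[(c)] $|u(b)-u(a)|\ge\frac12|\log(b/a)|$ and $|u(b)-u(a)|\ge\frac12\sigma(a)\min\{|b-a|,a\}$.
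\item[(d)] If $a,b\in\cA$ and $y\in I_b$, then $|I_b|\le2\sigma(b)$ and $|y-u(a)|\ge\frac14|u(b)-u(a)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each summand $f(a)=\ell_i/(a(a+\ell_i))$ of $\sigma^2$ satisfies $-2\le af'/f\le-1$ and $0\le f''\le6f/a^2$. This gives (a). Part (b) follows from $a^2\sigma^2=\sum_ia\ell_i/(a+\ell_i)$ and $\frac12\le\ell_i\le\lambda$. For (c), use $\sigma(t)\ge1/(2t)$, and $\sigma(t)\ge\sigma(a)/2$ for $t\le2a$.

The bound on $|I_b|$ follows from (a). If $b>a$, concavity of $u$ gives $u(b-\frac12)-u(a)\ge\frac12(u(b)-u(a))$. If $b<a$, then
\[
u(b+\half)-u(b)\le\half\sigma(b)\le\tfrac32\sigma(b+1)\le3\big(u(a)-u(b+\half)\big).
\]
Either case gives the last claim of (d).
\end{proof}

\begin{lemma}\label{lem:g}
Uniformly in $\lambda\ge\frac12$,
\[
g(x)\ge\gamma e^{-x^2/4},\qquad g(x)+|g'(x)|+|g''(x)|\le Ce^{-|x|/2}.
\]
Moreover, $g$ is the density of $\sqrt\lambda\log(\Gamma_2/\Gamma_1)$ for independent gamma variables of shape $\lambda$, and
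\begin{equation}
\hat g(\xi)=\frac{|\Gamma(\lambda+i\sqrt\lambda\,\xi)|^2}{\Gamma(\lambda)^2}=\prod_{k\ge0}\Big(1+\frac{\lambda\xi^2}{(\lambda+k)^2}\Big)^{-1}\le\frac C{(1+\xi^2)^3}.\label{ghat}
\end{equation}
\end{lemma}

\begin{proof}
By Stirling's formula, $g(0)$ lies between two positive constants. The function $y^{-2}\log\cosh y$ decreases from $\frac12$ on $(0,\infty)$. Hence
\[
e^{-x^2/4}\le g(x)/g(0)\le1/\cosh(x/\sqrt2).
\]
The bounds on the derivatives follow from $|(\log g)'|\le|x|/2$ and $|(\log g)''|\le\frac12$.

The ratio $\Gamma_2/\Gamma_1$ has density proportional to $y^{\lambda-1}(1+y)^{-2\lambda}$, which identifies $g$ and its Fourier transform. The product in \eqref{ghat} comes from the Weierstrass product for the gamma function. The factors with $k\le6\lambda$ alone give $\hat g(\xi)\le(1+\xi^2/(49\lambda))^{-6\lambda}\le(1+2\xi^2/49)^{-3}$.
\end{proof}

\end{document}
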